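\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Coercive Field and Critical Coupling\\[2mm] for Magnetic Hysteresis in Holography}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study magnetization reversal in the holographic model of Kim, Kim, Seo and Sin, in which a real scalar couples to the gauge field through $\theta\,\phi\,\epsilon^{MNPQ}F_{MN}F_{PQ}$. Its hysteresis has been known from numerical solutions at particular couplings. Keeping the full backreaction, we prove that a metastable state magnetized against the field exists at every temperature below the critical one. We also derive an explicit, temperature independent upper bound on the coercive field and show that the reversal must be a jump. At fixed charge density there is a sharp critical coupling: all sufficiently strong fields remove the reversed states if and only if $|\theta|\ge 1/(16\sqrt6)$. Somewhat below this value the hysteresis loop closes and then reopens. At very weak coupling a reversed state exists at every field.
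\end{abstract}

\section{Introduction}

A ferromagnet remembers the direction in which it was magnetized. The memory survives a weak opposing field and is lost at the coercive field, where a single domain jumps to the other direction. A theory of hysteresis should therefore say when a state magnetized against the field exists, and how strong a field destroys it. For strongly coupled systems, gauge/gravity duality \cite{Maldacena} turns these into questions about dyonic black branes with scalar hair.

Holographic magnets have been built from antisymmetric tensors \cite{CaiYang} and from scalars \cite{ILMS,Yokoi}. A hysteresis loop on a fixed background appears in \cite{CaiYang}, and a metamagnetic transition with backreaction in \cite{DGSW}. Kim, Kim, Seo and Sin \cite{KKSS} combined the condensation of a neutral scalar \cite{HHH} with an axionic coupling $\theta$, and obtained backreacted hysteresis curves numerically. The model was extended to impurities and transport in \cite{KKSS2}, again numerically. To our knowledge, no bound on its coercive field has been derived, and it was not known whether the loop closes for every coupling.

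Here we treat the nonlinear equations of \cite{KKSS} analytically. Let $\lambda=8|\theta|$, let $\rho$ be the charge density and let $B$ be the magnetic field. We prove that a metastable reversed state exists in a weak field for every $T<T_c$. For $\lambda^2\ge1/72$ the coercive field obeys
\begin{align}\label{main}
\frac{\varepsilon\,\rho}{\lambda}\;\le\; B_c\;\le\;\frac{\rho}{4\sqrt3\,\lambda+\sqrt{72\lambda^2-1}}~,
\end{align}
where $\varepsilon>0$ depends only on $T/T_c$ and stays away from zero as $T\to0$. Reversed states are absent at all large fields exactly when $\lambda^2\ge1/24$.

The number $1/24$ has a simple origin. Magnetic flux gives an axion a mass \cite{FP}, and at this coupling the scalar saturates the Breitenlohner--Freedman (BF) bound \cite{BF} in the $AdS_2$ throat of the magnetic brane. Tuning an $AdS_2$ mass by a magnetic field is a familiar idea \cite{JKST,ILMS,CP}. That argument is linear, however, and $\phi=0$ is not a solution when $\rho B\neq0$. We have to exclude reversed hair of arbitrary amplitude on one side of the threshold, and construct it against the force of the field on the other.

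Section \ref{sec2} sets up the model, a criterion for the sign of the scalar, and an off-shell free energy. Section \ref{sec3} applies them to the hysteresis curve, both at fixed density and at fixed chemical potential. Section \ref{sec4} discusses what remains open. The longer estimates are given in the Appendix.

\section{Basic Setup}\label{sec2}

\subsection{Einstein-Maxwell-Axion Model}

We set $16\pi G$ and the AdS radius to one and consider
\begin{align}
S=\int d^4x\sqrt{-g}\Big(\mathcal R+6+\phi^2-\frac12(\partial\phi)^2-\frac{Z(\phi)}4F^2\Big)+\theta\int d^4x\,W(\phi)\,\epsilon^{MNPQ}F_{MN}F_{PQ}
\end{align}
with $Z>0$. The ansatz is
\begin{align}
ds^2=-UN^2d\tau^2+\frac{dr^2}{U}+r^2(dx^2+dy^2)~,\qquad A=A_\tau d\tau+\frac B2(xdy-ydx)~,
\end{align}
where $U,N,A_\tau,\phi$ depend on $r$ and $N(\infty)=1$. In the normalization of \cite{KKSS}, Gauss's law is $r^2ZA_\tau'/N=\rho+8\theta BW$. Define
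\begin{align}
&\Sigma(\phi)=ZB^2+\frac{(\rho+8\theta BW)^2}{Z}~,\qquad \Lambda=3+\frac{\phi^2}2~,\qquad e=\frac{\Sigma}{4r^4}~,\nonumber\\
&P(r,\phi)=r^2(\Lambda-e)~,\qquad Y=rUN~.
\end{align}
The remaining field equations are
\begin{align}\label{eom}
N'=\frac r4\phi'^2N~,\qquad Y'=NP~,\qquad (rY\phi')'=-2NP_\phi~.
\end{align}
At the horizon $Y(r_h)=0$, and the temperature is given by
\begin{align}\label{temp}
N_hP_h=4\pi Tr_h~.
\end{align}
By a \emph{black brane} we mean a smooth solution on $[r_h,\infty)$ with $T>0$, with $U>0$ outside the horizon, and with no scalar source: $\phi=O(r^{-2})$ and $\phi'=O(r^{-3})$.

The hysteresis model of \cite{KKSS} has $Z=1$ and $W=-\phi$. We use it everywhere except in section \ref{sec:sign}. After sign changes we may take $\lambda=8|\theta|>0$, $\rho>0$, $B\ge0$ and
\begin{align}\label{Sigma}
\Sigma=B^2+(\rho-\lambda B\phi)^2~.
\end{align}
The chemical potential and the magnetization are \cite{DGSW,KKSS}
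\begin{align}
\mu&=\int_{r_h}^\infty \frac{N(\rho-\lambda B\phi)}{r^2}dr~,\label{mu}\\
\mathcal M&=\mathcal M_f-B\int_{r_h}^\infty\frac{N(1+\lambda^2\phi^2)}{r^2}dr~,\qquad \mathcal M_f=\lambda\rho\int_{r_h}^\infty\frac{N\phi}{r^2}dr~.\label{mag}
\end{align}
Here $\mathcal M_f$ is the ordered moment and the other term is diamagnetic. We call a black brane \emph{aligned} if $\inf r^2\phi>0$, and \emph{reversed} if $\phi<0$ everywhere. These have $\mathcal M_f>0$ and $\mathcal M_f<0$, respectively.

With $D=r\partial_r$, the scalar equation reads
\begin{align}\label{Deq}
\frac U{r^2}D^2\phi+\frac P{r^2}D\phi+2\phi=-\frac{\lambda B(\rho-\lambda B\phi)}{r^4}~.
\end{align}
Suppose only that $\phi$ and $D\phi$ are $O(r^{-3/2})$ and that $U/r^2=1+O(r^{-3})$. Then $(D+1)(D+2)\phi=-\lambda\rho Br^{-4}+O(r^{-9/2})$, so that
\begin{align}\label{asym}
\phi=\frac{\mathcal O}{r^2}-\frac{\lambda\rho B}{6r^4}+O(r^{-9/2})~,
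\end{align}
with the corresponding expansion for $\phi'$.

\subsection{A Criterion for the Sign of the Scalar}\label{sec:sign}

The scalar is tachyonic, so the ordinary maximum principle does not fix its sign. We compare its logarithmic derivative with a combination of extrinsic curvatures of the backreacted geometry.

Let $\sigma$ be the proper distance from the horizon, and denote $d/d\sigma=\sqrt U\,d/dr$ by a dot. Put
\begin{align}
a=\frac{d}{d\sigma}\ln(N\sqrt U)~,\qquad b=\frac{\sqrt U}r~,\qquad K=a+2b~,\qquad v=r^2N\sqrt U~.
\end{align}
Then $vb=Y$, and (\ref{eom}) gives
\begin{align}\label{va}
va=\frac12(rNP-Y)+\frac18r^2Y\phi'^2~,\qquad (va)'=Nr^2(\Lambda+e)~.
\end{align}
At the horizon $va=2\pi Tr_h^2$. Hence $a$ and $b$ are positive outside, and $a\to\infty$ at the horizon. Since $\dot v=Kv$, the field equations become
\begin{align}
&\dot a+Ka=\Lambda+e~,\qquad \dot b+Kb=\Lambda-e~,\label{ab}\\
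&2ab+b^2=\Lambda-e+\tfrac14\dot\phi^2~,\label{con}\\
&\ddot\phi+K\dot\phi=-2\phi+2e\,\Sigma_\phi/\Sigma~.\label{sc}
\end{align}

\begin{lemma}\label{sign}
For any $Z$ and $W$, suppose that
\begin{align}\label{crit}
\frac{\Sigma_\phi}{\phi\,\Sigma}\ge\frac1{2(6+\phi^2)}\qquad\text{for all }\phi<0~.
\end{align}
Then every black brane has $\phi\ge0$.
\end{lemma}

\noindent\emph{Proof.} Define
\begin{align}
c=\sqrt{\tfrac32}~,\qquad k=\frac a2+\frac{2b}3~,\qquad z=\min(k,c)~,\qquad h=\frac32+\frac{(\Lambda-e)_+}{2\Lambda}~.
\end{align}
The function $z$ is positive and locally Lipschitz, and equals $c$ near the horizon. We claim that
\begin{align}\label{barrier}
\dot z+Kz-z^2\ge h\qquad\text{almost everywhere on }\{\dot\phi^2\le12\phi^2\}~.
\end{align}

Where $k<c$, equation (\ref{ab}) gives
\begin{align}
\dot z+Kz-z^2\ge\frac32+(\Lambda-3)+\frac{\Lambda-e}6~.
\end{align}
If $e\le\Lambda$, this is at least $h$ because $\Lambda\ge3$. If $e>\Lambda$, then (\ref{con}) gives $e-\Lambda\le\dot\phi^2/4\le6(\Lambda-3)$, so it is at least $3/2=h$.

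Where $k\ge c$, we have $\dot z=0$ almost everywhere. Write $a=2c-\frac43b+t$ with $t\ge0$. Then
\begin{align}
Kc-c^2=\frac32+c\Big(\frac23b+t\Big)~.
\end{align}
For $b>3c$ this exceeds $2\ge h$. For $b\le3c$, equation (\ref{con}) gives
\begin{align}
h-\frac32\le\frac{2ab+b^2}6=\frac b6\Big(4c+2t-\frac53b\Big)\le c\Big(\frac23b+t\Big)~.
\end{align}
This proves (\ref{barrier}).

Now take a maximal interval on which $\phi<0$, and set $\zeta=-\dot\phi/\phi$. By (\ref{sc}) and (\ref{crit}),
\begin{align}
\dot\zeta+K\zeta-\zeta^2=2-\frac{2e\,\Sigma_\phi}{\phi\,\Sigma}\le2-\frac e{2\Lambda}\le h~.
\end{align}
There are points arbitrarily near the left end of the interval at which $\zeta<z$. Indeed, either $\phi$ vanishes at that end, and then $\zeta<0$ at some nearby points, or the end is the horizon with $\phi_h<0$, and then $\zeta\to0$. Near any point where $\zeta=z$ we have $\zeta^2<12$. There (\ref{barrier}) applies and gives
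\begin{align}
\frac d{d\sigma}(\zeta-z)\le(\zeta+z-K)(\zeta-z)~.
\end{align}
By Gronwall's inequality $\zeta$ cannot cross $z$ from below. Thus $\zeta\le c$, and $|\phi|\exp(c\sigma)$ is nondecreasing. The interval must then extend to infinity, where $\sigma=\ln r+O(1)$ and $|\phi|\ge{\rm const}\cdot r^{-c}$. Since $c<2$, this contradicts $\phi=O(r^{-2})$. \hfill$\square$

\subsection{Off-shell Free Energy}

To construct solutions we eliminate the metric and use the mass as a functional of the scalar, as in \cite{HS}. A \emph{configuration} is a pair $(r_h,\phi)$ with $r_h>0$, $\int_{r_h}^\infty r^4\phi'^2dr<\infty$ and $\phi(\infty)=0$. For each configuration set
\begin{align}
&N(r)=\exp\Big(-\frac14\int_r^\infty s\,\phi'^2ds\Big)~,\qquad Y(r)=\int_{r_h}^rNP\,ds~,\\
&\mathcal E=r_h^3+\int_{r_h}^\infty(3r^2-NP)\,dr~,\qquad \mathcal F=\mathcal E-2\pi Tr_h^2~.\label{F}
\end{align}
Then $Y=r^3-\mathcal E+o(1)$ at infinity. On a solution, $2\mathcal E$ is the energy density and $2\mathcal F$ is the free energy density at fixed $\rho$. The derivatives $2\partial_\rho\mathcal F$ and $-2\partial_B\mathcal F$ reproduce (\ref{mu}) and (\ref{mag}). Exchanging the order of integration gives
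\begin{align}\label{var}
\delta\mathcal F=(N_hP_h-4\pi Tr_h)\,\delta r_h+\frac12\int_{r_h}^\infty\big(rY\phi'\delta\phi'-2NP_\phi\,\delta\phi\big)dr~.
\end{align}
Critical points therefore satisfy (\ref{eom}) and (\ref{temp}), with $U=Y/(rN)$.

\begin{lemma}\label{exist}
For $T>0$, the functional $\mathcal F$ attains its minimum over all configurations, and also over those with $\phi\le0$. An unconstrained minimizer is a black brane. So is a constrained minimizer that has no zero.
\end{lemma}

The proof is in Appendix A. We call a reversed black brane \emph{metastable} if it minimizes $\mathcal F$ among configurations with $\phi\le0$. Such a state has no growing homogeneous, isotropic mode (Appendix D). For $B>0$ it is not the global minimum, since $\phi\to-\phi$ lowers $2\mathcal F$ by $2B|\mathcal M_f|$.

\section{Coercive Field and Critical Coupling}\label{sec3}

\subsection{Magnetization Reversal}

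We first observe that a black brane with $\rho B>0$ always has
\begin{align}\label{gap}
\inf r^2\phi\ne0~.
\end{align}
Otherwise $\phi\ge0$, and either $\phi$ has a zero or $\mathcal O=0$. At a zero outside the horizon, $\phi'=0$ and (\ref{Deq}) gives $\phi''<0$. At a zero on the horizon, (\ref{Deq}) gives $\phi'<0$. If $\mathcal O=0$, then (\ref{asym}) is negative at large $r$. Each case contradicts $\phi\ge0$.

Next we insert (\ref{Sigma}) into (\ref{crit}). With $\chi=-\phi>0$ and $x=\rho/B$, the criterion is $4\lambda(6+\chi^2)(x+\lambda\chi)\ge\chi[1+(x+\lambda\chi)^2]$, that is,
\begin{align}
1+x^2\le24\lambda^2+\lambda x\Big(\frac{24}\chi+2\chi\Big)+3\lambda^2\chi^2~.
\end{align}
The bracket is at least $8\sqrt3$. It therefore suffices that $(x-4\sqrt3\lambda)^2\le72\lambda^2-1$. The ends of this range are
\begin{align}
x_\pm=4\sqrt3\,\lambda\pm\sqrt{72\lambda^2-1}~,\qquad x_+x_-=1-24\lambda^2~.
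\end{align}

A family of black branes is called continuous if $r_h$, $\rho$ and $B$ vary continuously, and $r^2\phi$ varies continuously in the supremum norm as a function of $r_h/r$. A \emph{reverse sweep} is a continuous family that starts at a reversed state with $B=0$, $\rho>0$, and has $B>0$ afterwards. Its members may be unstable or have nodes.

\begin{theorem}\label{thm1}
Let $\lambda^2\ge1/72$.
\begin{itemize}
\item[(a)] If $\rho,B>0$ and $x_-\le\rho/B\le x_+$, then every black brane is aligned, at any temperature. For $\lambda^2\ge1/24$ this covers all $B\ge\rho/x_+$.
\item[(b)] A reverse sweep never reaches an aligned state, and $B<\rho/x_+$ all along it.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.} Part (a) follows from Lemma \ref{sign} and (\ref{gap}). For (b), the quantity $\inf r^2\phi$ is continuous along the sweep and starts negative. By (\ref{gap}) it stays negative as long as $\rho>0$. At the first point with $\rho=x_+B$ we would still have $\rho>0$, and (a) would make it positive. So there is no such point. \hfill$\square$

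\medskip
A state that is followed in an increasing opposing field must therefore jump before $B$ reaches $\rho/x_+$. Theorem \ref{thm1} does not depend on the ensemble.

\subsection{Metastable Branch}\label{sec:meta}

We now fix $T$ and $\rho$ and minimize $\mathcal F$ over $\phi\le0$. The field pushes $\phi$ upwards, so the minimizer may touch zero and fail to be a solution. This cannot happen if enough condensation energy is gained.

Let $Q^2=\rho^2+B^2$. Among configurations with $\phi=0$ the minimum of $\mathcal F$ is
\begin{align}
\mathcal F_0=\min_r\Big(r^3+\frac{Q^2}{4r}-2\pi Tr^2\Big)~.
\end{align}
It is attained at the Reissner--Nordstr\"om radius $r_0$. In terms of $q=Q^2/r_0^4\in(0,12)$,
\begin{align}\label{Tq}
\frac T{\sqrt Q}=\frac{3-q/4}{4\pi q^{1/4}}~,
\end{align}
which decreases with $q$. We introduce the dimensionless quantities
\begin{align}
\kappa=\frac{\lambda^2B^2}{r_0^4}\le\frac{12\lambda^2B^2}{Q^2}~,\qquad \xi=\frac{\lambda\rho B}{Q^2}~,\qquad \delta=\frac{\mathcal F_0-\min_{\phi\le0}\mathcal F}{r_0^3}~.
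\end{align}

\begin{lemma}\label{detach}
There is an absolute constant $c_0>0$ with the following property. If $12\lambda^2B^2\le Q^2$ and $\xi^2<c_0\delta^3$, then a minimizer over $\phi\le0$ has no zero.
\end{lemma}

This is proved in Appendix B. To estimate $\delta$, we use the scaling $(r,T,\rho,B,\mathcal F)\to(sr,sT,s^2\rho,s^2B,s^3\mathcal F)$ to set $r_0=1$. Take $r_h=1$ and $\phi=-t\psi$, where $\psi\ge0$ is Lipschitz with compact support in $[1,\infty)$. Expanding (\ref{F}) gives
\begin{align}
\mathcal F-\mathcal F_0&=\frac{t^2}4\mathcal A_{q,\kappa}[\psi]+O(t^4)+O(\xi t)~,\label{trial}\\
\mathcal A_{q,\kappa}[\psi]&=\int_1^\infty\Big[\Big(r^4-r-\frac q4(r-1)\Big)\psi'^2-\Big(2r^2-\frac\kappa{r^2}\Big)\psi^2\Big]dr~.
\end{align}
For fixed $\psi$ the errors are uniform in $q\le12$ and $\kappa\le1$. The form $\mathcal A_{q,\kappa}$ decreases with $q$, increases with $\kappa$, and is unchanged by $\psi\to|\psi|$.

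At $q=12$ the coefficient of $\psi'^2$ is $(r-1)^2(r^2+2r+3)$. For $\psi=f((r-1)/l)$ and $l\to0$,
\begin{align}\label{BF}
l^{-1}\mathcal A_{12,\kappa}[\psi]\to\int_0^\infty\big(6s^2f'^2-(2-\kappa)f^2\big)ds~.
\end{align}
The sharp constant in Hardy's inequality is $1/4$, so this is negative for some $f$ whenever $\kappa<1/2$. This is the violation of the BF bound.

Let $q_c$ be the infimum of those $q$ for which $\mathcal A_{q,0}$ takes a negative value. By (\ref{BF}), $q_c<12$. Also $q_c\ge4/3$, because the coefficient of $\psi'^2$ is at least $(1-q/12)(r^4-r)$ and $\int(r^4-r)\psi'^2\ge\frac94\int r^2\psi^2$. The last inequality follows from $3\int r^2\psi^2=-2\int(r^3-1)\psi\psi'$ by Cauchy--Schwarz. Through (\ref{Tq}) at $B=0$, the value $q_c$ defines the temperature $T_c$ below which the electric brane is unstable. This is the critical temperature of \cite{KKSS}.

\begin{theorem}\label{thm2}
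Fix $T,\rho>0$.
\begin{itemize}
\item[(a)] For every $B>0$, the minimum of the free energy is attained at an aligned black brane.
\item[(b)] For each $\alpha\in(0,1)$ there is $\varepsilon(\alpha)>0$ such that a metastable reversed black brane exists whenever $T\le\alpha T_c$ and $\lambda B\le\varepsilon\sqrt{\rho^2+B^2}$.
\item[(c)] If $\lambda^2<1/24$, there is $C(\lambda)$ such that a metastable reversed black brane exists whenever $B\ge C(\lambda)(\rho+T^2)$.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.} Replacing $\phi$ by $|\phi|$ leaves $N$ unchanged and lowers $\Sigma$ wherever $\phi<0$. The global minimizer thus has $\phi\ge0$, and (\ref{gap}) gives (a).

Suppose that $\mathcal A_{q_1,\kappa_1}[\psi]<0$ for some $\psi$, with $\kappa_1\le1$. Fix a small $t$ in (\ref{trial}). We obtain $\delta_1,\xi_1>0$ such that $\delta\ge\delta_1$ whenever $q\ge q_1$, $\kappa\le\kappa_1$ and $\xi\le\xi_1$. Decrease $\xi_1$ so that $\xi_1^2<c_0\delta_1^3$. Lemmas \ref{exist} and \ref{detach} then give a metastable reversed state in this range, provided $12\lambda^2B^2\le Q^2$.

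In case (b), equation (\ref{Tq}) gives $q\ge q_1(\alpha)>q_c$ for all $B$. By continuity $\mathcal A_{q_1,\kappa_1}$ takes a negative value for some $\kappa_1\in(0,1]$. Since $\xi\le\varepsilon$ and $\kappa\le12\lambda^2B^2/Q^2\le12\varepsilon^2$, all conditions hold for small $\varepsilon$.

In case (c), take $\kappa_1=12\lambda^2<1/2$. By (\ref{BF}) and continuity, $\mathcal A_{q_1,\kappa_1}$ takes a negative value for some $q_1<12$. For large $B/(\rho+T^2)$ we have $q\ge q_1$ by (\ref{Tq}), and $\xi\le\lambda\rho/B\le\xi_1$. \hfill$\square$

\subsection{Shape of the Hysteresis Loop}

At $B=0$, Theorem \ref{thm2}(b) and the symmetry $(B,\phi)\to(-B,-\phi)$ give two states of opposite remanent magnetization. Define the coercive field $B_c$ as the supremum of those $B$ for which a metastable reversed state exists at every field in $[0,B]$. Theorems \ref{thm1}(a) and \ref{thm2}(b) give the bounds (\ref{main}). The upper bound holds for any weaker notion of metastability as well, since no reversed solution of any kind exists at $B=\rho/x_+$. In particular $B_c$ is of order $\rho/\lambda$ at strong coupling, uniformly for $T\le\alpha T_c$.

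Theorems \ref{thm1}(a) and \ref{thm2}(c) give the critical coupling. \emph{At any fixed $T>0$ and $\rho>0$, reversed black branes are absent at all sufficiently large $B$ if and only if}
\begin{align}
\lambda^2\ge\frac1{24}~,\qquad\text{that is,}\qquad|\theta|\ge\frac1{16\sqrt6}~.
\end{align}
Below $T_c$ we thus find three kinds of behavior.
\begin{center}
\begin{tabular}{c|l}
coupling & reversed states\\\hline
$\lambda^2\ge1/24$ & present at small $B$, absent for all $B\ge\rho/x_+$\\[1mm]
$1/72\le\lambda^2<1/24$ & present at small $B$, absent for $\rho/x_+\le B\le\rho/x_-$,\\
& and present again at large $B$\\[1mm]
$\lambda\le\varepsilon(T/T_c)$ & present at every $B$
\end{tabular}
\end{center}
The coupling $\theta=-0.2$ of \cite{KKSS} has $\lambda=1.6$. It belongs to the first row, with $B_c<0.041\rho$. The coupling of \cite{KKSS2} corresponds to $\lambda=0.2$, so that $\lambda^2=1/25$. With the impurities switched off, that model belongs to the second row. It has no reversed state for $0.37\le B/\rho\le68$, but has one at every sufficiently large field.

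If the chemical potential is held fixed, the density changes during the sweep. Metastability then refers to $\mathcal G=\mathcal F-\mu\rho/2$, minimized also over $\rho$, and $T_c$ is the instability temperature at the given $\mu$. Appendix C proves the following.

\begin{theorem}\label{thm3}
Fix $\mu>0$ and $0<T<T_c$. For every $B>0$ the minimum of $\mathcal G$ is attained at an aligned black brane. For all sufficiently small $B\ge0$ there is a metastable reversed one. If $\lambda^2\ge1/24$, every reverse sweep at this $T$ and $\mu$ stays in the range $B<\max(31T,11\mu)^2/x_+$.
\end{theorem}

\section{Discussion}\label{sec4}

We have proved, with full backreaction, the two features that make up the hysteresis found numerically in \cite{KKSS}: a metastable state in an opposing field, and a jump at a finite field. The analysis also shows that the familiar closed loop is not universal. A strong field drives the brane towards extremality, which favors condensation of either sign. It also gives the scalar a mass through the axionic term. The second effect wins exactly when $\lambda^2\ge1/24$. Below this coupling a strong field produces two coexisting states even above $T_c$.

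Several questions remain. We have not shown that the minimizers are unique or that they form a single smooth curve, so additional jumps are not excluded. The threshold $1/24$ is sharp at fixed density, but we do not claim that $1/72$ or the constants in (\ref{main}) are optimal.

As in \cite{KKSS}, all statements concern homogeneous, isotropic states, which describe a single domain. The axionic coupling can also cause striped instabilities \cite{DG}, and these, or the nucleation of domains, may end the reversed branch earlier. It would be interesting to bound these effects, and to extend Lemma \ref{sign} to the impurities of \cite{KKSS2}.

\section*{Appendix}

\subsection*{A. Existence of Minimizers}

Integrals without limits run over $[r_h,\infty)$. Write $\mathcal E=\mathcal K-\mathcal U+\mathcal C$, where
\begin{align}
\mathcal K&=r_h^3+\int3r^2(1-N)=r_h^3N_h+\frac14\int Nr^4\phi'^2~,\nonumber\\
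\mathcal U&=\frac12\int Nr^2\phi^2~,\qquad\mathcal C=\int Nr^2e~.
\end{align}
Since $N'\ge0$, integration by parts gives $3\int Nr^2\phi^2\le-2\int Nr^3\phi\phi'$. Hence
\begin{align}\label{hardy}
\int Nr^2\phi^2\le\frac49\int Nr^4\phi'^2~,\qquad \mathcal E\ge\frac{\mathcal K}9+\mathcal C~,\qquad\mathcal E\ge r_h^3N_h~.
\end{align}
Put $R=(2\mathcal K)^{1/3}>r_h$. Then $\mathcal F\ge R^3/18-2\pi TR^2$, so $\mathcal F$ is bounded below and $R$ is bounded on its sublevel sets.

From $\mathcal K\ge(1-N(R))R^3$ we get $N\ge1/2$ for $r\ge R$. Thus $\int_R^\infty r^4\phi'^2\le4R^3$, and $|\phi|\le2/\sqrt3$ for $r\ge R$. Let $\ell=\max(0,\ln(R/r))$ and $n=-\ln N$. Cauchy--Schwarz on $[r,R]$ gives
\begin{align}\label{point}
|\phi|\le\frac2{\sqrt3}+2\sqrt{\ell n}~,\qquad\text{and so}\qquad\sqrt N\,\Lambda\le5(1+\ell)~.
\end{align}

Let $\mathcal E[r]$ and $\mathcal F[r]$ denote the functionals of the same profile with the horizon moved out to $r$. Then
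\begin{align}\label{cut}
\mathcal E[r]-\mathcal E=Y(r)~,\qquad\mathcal F[r]-\mathcal F=Y(r)-2\pi T(r^2-r_h^2)~.
\end{align}
In a minimizing sequence, move each horizon to a minimum of $\mathcal F[r]$. This preserves the constraint $\phi\le0$. Afterwards
\begin{align}\label{Ypos}
Y(r)\ge2\pi T(r^2-r_h^2)~,\qquad N_hP_h\ge4\pi Tr_h~.
\end{align}
With (\ref{point}) this gives $4\pi T\le5\sqrt{N_h}\,r_h(1+\ln(R/r_h))$. So $r_h$ and $N_h$ are bounded away from zero. It follows that $\int r^4\phi'^2$ and $\sup|\phi|$ are bounded.

Extend the profiles $\phi_i$ inwards by constants. Along a subsequence the horizon radii converge, and $\phi_i\to\phi$ weakly and locally uniformly. By Helly's theorem we may also assume $N_i\to\bar N$ pointwise. Let $N$ and $Y$ belong to the limiting configuration. Weak lower semicontinuity of $\int r\phi'^2$ on each interval shows that $\omega=\bar N/N$ is nondecreasing. Also $\omega(\infty)=1$, because $\ln N_i=O(r^{-3})$ uniformly. We have $Y_i\to\bar Y=\int_{r_h}^r\omega NP\ge0$. Integration by parts gives $Y(L)=\int_{r_h}^Ld\bar Y/\omega\ge\bar Y(L)/\omega(L)$ for any $L>r_h$. By (\ref{hardy}) and (\ref{cut}), $\mathcal E_i\ge L^3N_i(L)-Y_i(L)$. Therefore
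\begin{align}
\liminf\mathcal E_i\ge\omega(L)\big(L^3N(L)-Y(L)\big)~.
\end{align}
The right side tends to $\mathcal E$ as $L\to\infty$, so the limit is a minimizer.

Every minimizer obeys (\ref{Ypos}), so $U>0$ outside the horizon. Varying $r_h$ in both directions gives (\ref{temp}). If the constraint is absent or inactive, (\ref{var}) gives
\begin{align}
r\phi'=-2\int_{r_h}^rNP_\phi\Big/\int_{r_h}^rNP~.
\end{align}
This is a ratio of averages over $[r_h,r]$ with positive denominator. By iteration, $\phi$ is smooth up to the horizon. At infinity $\phi=o(r^{-3/2})$, and the same formula gives $r\phi'=O(r^{-3/2})$. Then (\ref{asym}) applies, and Lemma \ref{exist} is proved.

\subsection*{B. Absence of Zeros}

We prove Lemma \ref{detach} in units $r_0=1$. Then $Q^2<12$, $2\pi T<3/2$ and $\mathcal F_0\le4$. By (\ref{hardy}), the quantities $\mathcal K$, $\mathcal U$, $\mathcal E$ of the minimizer are bounded by absolute constants, and so is $\delta$. We denote such constants by $C$. Put
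\begin{align}
\chi=-\phi\ge0~,\quad\Pi=rY\chi'~,\quad j=\lambda\rho B\le12\xi~,\quad I(r)=\frac12\int_r^\infty s^2\chi^2ds~.
\end{align}
We assume that $\chi$ has a zero and that $\delta>0$, and show that $\delta^3\le C\xi^2$.

\paragraph{Regularity.} Where $\chi>0$, the scalar equation holds:
\begin{align}\label{Pi}
\Pi'=\frac N{r^2}\Big(j-(2r^4-\lambda^2B^2)\chi\Big)~.
\end{align}
Variations with $\delta\chi\ge0$ in (\ref{var}) show that $\Pi'$ is at most the right side everywhere, as a distribution. They also show that $\Pi(r_h^+)\le0$, with equality if $\chi_h>0$. So $\Pi$ has one-sided limits and can only jump downwards. At a zero of $\chi$, the sign constraint forces the left limit to be $\le0$ and the right limit to be $\ge0$. Hence $\Pi$ is continuous, and vanishes at the horizon and at every zero. By (\ref{Pi}) it is locally Lipschitz.

The derivation of (\ref{va}) uses the scalar equation only after multiplication by $\chi'$, so it remains valid. In particular $K>0$. At a zero of $\chi$, the inequality $va>0$ gives $P>0$, that is, $12r^4>Q^2$.

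Finally, $P_h>0$ and $Q^2\ge12\lambda^2B^2$ give $r_h^4(12+2\chi_h^2)>\lambda^2B^2(12+\chi_h^2)$. Thus $2r_h^4>\lambda^2B^2$, and (\ref{Pi}) implies $\Pi'\le j/r^2$.

\paragraph{Lower bounds on $Y$.} Since $\Sigma\ge Q^2$,
\begin{align}
\mathcal E[r]\ge r^3+\int_r^\infty\min\Big(3s^2,\frac{Q^2}{4s^2}\Big)ds-I(r)=\bar r^3+\frac{Q^2}{4\bar r}-I(r)~,
\end{align}
where $\bar r=\max(r,(Q^2/12)^{1/4})$. So $\mathcal F[r]\ge\mathcal F_0-I(r)$. Also $\mathcal E[r]\ge r^3-\mathcal U$. By (\ref{cut}),
\begin{align}\label{Ylow}
Y(r)\ge\delta-I(r)~,\qquad Y(r)\ge r^3-C~.
\end{align}

\paragraph{Outside the last zero.} Let $r_1\le\infty$ be the supremum of the zeros. We claim that $I(r_1)\le C\xi^2$, which is trivial if $r_1=\infty$. For finite $r_1$ and $r\ge r_1$ we have $r^4>Q^2/12\ge\lambda^2B^2$, and
\begin{align}
\ddot\chi+K\dot\chi=-\nu(\chi-\chi_*)~,\qquad\nu=2-\frac{\lambda^2B^2}{r^4}~,\qquad\chi_*=\frac j{\nu r^4}\le12\xi~.
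\end{align}
Here $\nu\ge1$ is nondecreasing and $\chi_*$ is nonincreasing. The function $H=(\chi-\chi_*)^2+\dot\chi^2/\nu$ therefore obeys $\dot H\le-2\sqrt H\,\dot\chi_*$, so $\sqrt H+\chi_*$ is nonincreasing. Since $\chi=\dot\chi=0$ at $r_1$, we get $\chi\le2\chi_*(r_1)\le24\xi$.

Multiplying (\ref{Pi}) by $\chi$ and using (\ref{asym}) gives $\int_{r_1}^\infty rY\chi'^2\le4I(r_1)$. By (\ref{Ylow}) there is an absolute constant $L$ with $Y\ge\frac{17}{18}r^3$ for $r\ge L$. Put $L_1=\max(L,r_1)$. Hardy's inequality gives
\begin{align}
I(L_1)\le\frac29\int_{L_1}^\infty r^4\chi'^2\le\frac{16}{17}I(r_1)~.
\end{align}
Hence $I(r_1)\le17\,(I(r_1)-I(L_1))\le\frac{17}6L^3(24\xi)^2$, as claimed.

\paragraph{Inside the last zero.} If $I(r_1)>\delta/4$, then $\delta\le C\xi^2$, and we are done because $\delta$ is bounded. Otherwise, $Y(r_h)=0$ and (\ref{Ylow}) give $I(r_h)\ge\delta$. So there is $r_*\in(r_h,r_1)$ with $I(r_*)=\delta/2$. For $r\ge r_*$, the two bounds (\ref{Ylow}) combine to give $Y\ge\delta(1+r^3)/C$.

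For $r<r_1$, integrate $\Pi'\le j/r^2$ up to the next zero. This gives $-\chi'\le j/(r^2Y)$. A second integration gives
\begin{align}
\chi(r)\le\frac{Cj}{\delta\,r(1+r^3)}\qquad(r_*\le r<r_1)~.
\end{align}
Thus $\delta/4\le I(r_*)-I(r_1)\le Cj^2/\delta^2$. This is the required bound $\delta^3\le C\xi^2$.

\subsection*{C. Fixed Chemical Potential}

We prove Theorem \ref{thm3}. Allow $\rho$ to take any real value, and put $p=(|\rho|-2\lambda B)_+$. The region $r\ge R$ gives $\mathcal C\ge p^2/(8R)$, so
\begin{align}
\mathcal G\ge\frac{R^3}{18}-2\pi TR^2-\mu^2R+\frac{p^2}{16R}-\mu\lambda B~.
\end{align}
Both $R$ and $\rho$ are bounded on sublevel sets, and Appendix A produces minimizers with and without the constraint. Stationarity in $\rho$ is (\ref{mu}).

For the global minimizer, the replacement $(\rho,\phi)\to(|\rho|,|\phi|)$ lets us take $\rho\ge0$ and $\phi\ge0$. Then $\rho>0$ by (\ref{mu}), and the state is aligned by (\ref{gap}).

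For the constrained problem, let $\mathcal G_0$ be the minimum over $\phi=0$ at $B=0$. It is attained at the electric Reissner--Nordstr\"om brane. Since $T<T_c$, a fixed trial configuration has $\mathcal G\le\mathcal G_0-d$ for some $d>0$ and all small $B$. Configurations with $\phi=0$ have $\mathcal G\ge\mathcal G_0$ at any $B$. At its own density, the constrained minimizer therefore minimizes $\mathcal F$ over $\phi\le0$ and satisfies $\mathcal F_0-\mathcal F\ge d$. The bounds on $\rho$, $1/r_h$ and $\sup|\phi|$ are uniform as $B\to0$. By (\ref{mu}), $\mu r_h\le\rho_++\lambda B\sup|\phi|$, so $\rho$ stays above a positive constant. Thus $\delta$ stays away from zero, while $\xi$ and $B/Q$ tend to zero. Lemma \ref{detach} applies.

It remains to bound a reverse sweep for $\lambda^2\ge1/24$. Along it $B<\rho/x_+$ by Theorem \ref{thm1}, so it suffices to show that $\sqrt\rho\ge31T$ implies $\sqrt\rho\le11\mu$. Since $x_+\ge8\sqrt3\lambda>1$, we have
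\begin{align}
\phi_0:=\frac{\rho}{\lambda B}\ge8\sqrt3~,\qquad\Sigma\le\rho^2\Lambda~.
\end{align}
Integrating $(va-vb)'=2Nr^2e$ gives the Smarr relation $3\mathcal E=4\pi Tr_h^2+4\mathcal C$. With (\ref{hardy}) it yields
\begin{align}\label{smarr}
R^3/6\le4\pi TR^2+\mathcal C~.
\end{align}
Split $\mathcal C$ at $r=\sqrt\rho$. The inner part is at most the integral of $Nr^2\Lambda$, because $Y\ge0$. In the outer part use $\Sigma\le\rho^2\Lambda$. If $t=R/\sqrt\rho\ge1$, then (\ref{point}) gives
\begin{align}
\mathcal C\le5\int_0^{\sqrt\rho}r^2(1+\ell)\,dr+\frac{5\rho^2}4\int_{\sqrt\rho}^\infty\frac{1+\ell}{r^2}dr\le\rho^{3/2}(4+3\ln t)~.
\end{align}
If $t\ge5$, then $R\ge155T>48\pi T$, and (\ref{smarr}) gives $t^3\le48+36\ln t$. This is false for $t\ge5$, so $R<5\sqrt\rho$.

The region $r\ge R$ contributes at least $(1-\frac1{12})\rho/(2R)>0.0916\sqrt\rho$ to (\ref{mu}), because $|\phi|/\phi_0\le1/12$ there. Negative contributions come only from the set $\{\phi>\phi_0\}$, which lies in $r<R$. The integral of $(rY\phi')'$ over each of its components is nonpositive. The scalar equation then gives
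\begin{align}
\int_{\phi>\phi_0}\frac{N(\lambda B\phi-\rho)}{r^2}\le\frac2{\lambda B}\int_{\phi>\phi_0}Nr^2\phi\le\frac2\rho\int_{\phi>\phi_0}Nr^2\phi^2~.
\end{align}
On this set, (\ref{point}) and $n+2\ell\ge2\sqrt{2n\ell}$ give
\begin{align}
Nr^2\phi^2\le R^2\phi^2\exp\big[-\sqrt2\,(\phi-2/\sqrt3)\big]<3.1\times10^{-6}R^2~.
\end{align}
In fact $t^3\le48+36\ln t$ already fails for $t\ge4.9$, and $4.9\times31>48\pi$, so the argument above gives $R<4.9\sqrt\rho$. The positive contribution is then at least $0.0935\sqrt\rho$, and the negative one is at most $0.0008\sqrt\rho$. Hence $\mu>\sqrt\rho/11$, as required.

\subsection*{D. Linear Stability}

Let the fields depend also on $\tau$. The Maxwell equations keep $\rho$ and $B$ constant, and $Y'=NP$ still holds. The $\tau r$ Einstein equation and the scalar equation are
\begin{align}
\partial_\tau U=-\frac12rU\phi'\partial_\tau\phi~,\qquad\frac1N\partial_\tau\Big(\frac{r^3}Y\partial_\tau\phi\Big)=rU(r\phi')'+Pr\phi'+2P_\phi~.
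\end{align}
For a mode $\delta\phi=\psi(r)\exp(\gamma\tau)$ with ${\rm Re}\,\gamma>0$, the first equation gives $\delta U=-\frac12rU\phi'\delta\phi$. The second becomes
\begin{align}\label{mode}
\gamma^2\frac{r^3}Y\psi=(rY\psi')'-\mathcal W\psi~,\qquad\mathcal W=\frac12(r^2Y\phi'^2)'-2NP_{\phi\phi}~.
\end{align}

Now expand $\mathcal F$ at fixed $r_h$ in a real, compactly supported $\psi$. With $n_1=\frac12\int_r^\infty s\phi'\psi'ds$, the quadratic term is
\begin{align}
\int\Big(\frac14rY\psi'^2-\frac12NPn_1^2+NP_\phi\psi n_1-\frac12NP_{\phi\phi}\psi^2\Big)=\frac14\int\big(rY\psi'^2+\mathcal W\psi^2\big)~,
\end{align}
where we used (\ref{eom}) and integrated by parts. This form is nonnegative for the global minimizers and for the metastable states.

A source-free growing mode that is regular on the future horizon vanishes like $(r-r_h)^{\gamma/4\pi T}$. It lies in the closure of the form and gives no boundary terms. Multiplying (\ref{mode}) by $\bar\psi$ and integrating shows that $\gamma^2\le0$. This contradicts ${\rm Re}\,\gamma>0$.

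\end{document}
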